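\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\calV}{\mathcal V}
\newcommand{\calA}{\mathcal A}
\newcommand{\curl}{\operatorname{curl}_3}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ts}{\tilde\sigma}

\begin{document}

\title{Uniqueness and stability in conductivity imaging from one component of the magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The least gradient method recovers a conductivity from the magnitude of an interior current. To obtain that magnitude by magnetic resonance one needs three components of the induced magnetic field, whereas a scanner measures only one. We prove that one component is enough in three dimensions. For every $C^{1,\alpha}$ conductivity and an open dense set of pairs of boundary voltages, the boundary currents and this component determine the conductivity among all Lipschitz conductivities. A single voltage suffices if its horizontal equipotential curves leave the body. In the usual electrode model, with the conductivity known near the boundary, the magnetic data alone give uniqueness and Lipschitz stability. No smallness or symmetry is assumed. We also show that, for one current, the condition on the equipotential curves is sharp for stability.
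\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded connected open set with smooth boundary, and fix $\alpha\in(0,1)$. Throughout, $\sigma\in C^{1,\alpha}(\bar\Omega)$ is a positive conductivity. A voltage potential is a solution of
\begin{equation}\label{cond}
\nabla\cdot(\sigma\nabla u)=0\quad\mbox{in }\Omega .
\end{equation}
We call $e_3$ the vertical direction and write $\nabla' u=(\partial_1u,\partial_2u)$. For $Y\in L^2(\Omega;\R^3)$ let
\begin{equation}\label{BS}
b[Y](x)=\frac1{4\pi}\int_\Omega\frac{(Y(y)\times(x-y))\cdot e_3}{|x-y|^3}\,dy .
\end{equation}
By the Biot--Savart law, $b=b[-\sigma\nabla u]$ is, in suitable units, the vertical component of the magnetic field produced by the current in $\Omega$. The problem is to recover $\sigma$ from $b|_\Omega$ for one or two potentials. A competing conductivity $\ts$ will always be positive and Lipschitz, and its potentials and fields will be denoted by $\tilde u$ and $\tilde b$.

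Given potentials $u_1,\dots,u_N$, set
\[
V_j=(\partial_2u_j,\,-\partial_1u_j,\,0).
\]
These fields are divergence free. The integral curves of $V_j$ are the horizontal curves along which $u_j$ is constant.

\begin{definition}\label{def.escape}
Let $K\subset\bar\Omega$ be compact, and let $u_1,\dots,u_N$ be $C^2$ near $K$ (after extension, if $K$ meets $\partial\Omega$). A set $S\subset K$ is {\em invariant} if, for each $j$, the integral curve of $V_j$ through any point of $S$ remains in $S$ for all time. The potentials satisfy the {\em escape condition} on $K$ if $K$ contains no nonempty compact invariant set.
\end{definition}

In other words, from any point of $K$ one can leave $K$ by following horizontal equipotential curves, switching between the potentials if necessary. The condition involves only the true conductivity. Our first result assumes no prior knowledge of $\sigma$, even on $\partial\Omega$.

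\begin{theorem}\label{thm.unique}
Let $u_1,\dots,u_N\in C^{2,\alpha}(\bar\Omega)$ solve \eqref{cond} and satisfy the escape condition on $\bar\Omega$. Let $\tilde u_j\in H^1(\Omega)$ be potentials for $\ts$. Suppose that, for every $j$,
\[
\tilde u_j=u_j\ \mbox{ and }\ \ts\partial_\nu\tilde u_j=\sigma\partial_\nu u_j\ \mbox{ on }\partial\Omega,\qquad \tilde b_j=b_j\ \mbox{ in }\Omega .
\]
Then $\ts=\sigma$.
\end{theorem}

In practice current enters through electrodes, and one would rather not measure the voltage elsewhere on the boundary. Let $E\subset\partial\Omega$ be a finite union of disjoint, closed, connected, smoothly bounded regions. We assume that the edge of $E$ has a nonhorizontal tangent at some point. An {\em electrode experiment} consists of \eqref{cond}, the condition $\partial_\nu u=0$ on $\partial\Omega\setminus E$, and one of the following.

\medskip
($E_1$) $u=f$ on $E$, for a given $f\in C^{2,\alpha}(\partial\Omega)$.

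\medskip
($E_2$) $E$ has two components $E^\pm$, $u=0$ on $E^-$, $u$ is constant on $E^+$, and $\int_{E^+}\sigma\partial_\nu u$ is given.

\medskip
\noindent Fix a compact set $K\subset\Omega$ such that $\Omega\setminus K$ is connected, and a smooth open set $U$ with $K\subset U\subset\subset\Omega$. Let
\[
\calA_M=\{\ts:\ \ts=\sigma\mbox{ in }\Omega\setminus K,\ \ M^{-1}\le\ts\le M,\ \ |\nabla\ts|\le M\},
\]
and put $\|b\|_*=\|b\|_{L^2(\Omega)}+\|b\|_{H^2(U)}$.

\begin{theorem}\label{thm.stable}
Let $u_1,\dots,u_N$ be the potentials of $N$ electrode experiments, possibly with different electrodes, and assume the escape condition on $K$. Then for every $M$ there is a constant $C$ such that
\begin{equation}\label{lip}
\|\sigma-\ts\|_{L^2(\Omega)}\le C\sum_{j=1}^N\|b_j-\tilde b_j\|_*\qquad\mbox{for all }\ts\in\calA_M .
\end{equation}
In particular, $b_1,\dots,b_N$ determine $\sigma$ among the Lipschitz conductivities that agree with it outside $K$.
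\end{theorem}

The next theorem says when the escape condition holds. Its last part shows that two experiments suffice for {\em every} conductivity.

\begin{theorem}\label{thm.escape}
(i) One potential satisfies the escape condition on $K$ if $\nabla'u\neq0$ on $K$ and the horizontal slices of $K$ are convex.

(ii) Two potentials satisfy it if
\begin{equation}\label{transv}
\det(\nabla'u_1,\nabla'u_2)\ne0\quad\mbox{on }K.
\end{equation}

(iii) Fix $\sigma$. For an open dense set of pairs $(f_1,f_2)\in C^{2,\alpha}(\partial\Omega)^2$, the solutions of \eqref{cond} with Dirichlet data $f_1,f_2$ satisfy the escape condition on $\bar\Omega$. The same holds on any compact $K\subset\Omega$ for the solutions of $(E_1)$, however small the electrode $E$ is.
\end{theorem}

For a single current the hypothesis cannot be dropped, and the norm in \eqref{lip} has the right order.

\begin{proposition}\label{prop.sharp}
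(i) Without the escape condition, Theorem \ref{thm.unique} is false for $N=1$, even for smooth conductivities that agree near $\partial\Omega$.

Now let $M$ be so large that $\sigma\in\calA_{M/2}$.

(ii) If $N=1$ and the interior of $K$ contains a nonempty compact invariant set, then \eqref{lip} fails.

(iii) If $K$ has nonempty interior, then for any $N$ the estimate \eqref{lip} fails when $H^2(U)$ is replaced by $H^s(U)$ with $s<2$.
\end{proposition}

We now describe where the problem comes from. Magnetic resonance can image the field of a current injected into a body \cite{JSH}. Nachman, Tamasan and Timonov \cite{NTT} showed that the potential minimizes $\int_\Omega|J|\,|Dv|$, where $J=-\sigma\nabla u$, so that $|J|$ and the boundary voltage determine $\sigma$. Jerrard, Moradifam and Nachman \cite{JMN} developed the existence and uniqueness theory of such least gradient problems for general weights. See also \cite{MNT} for uniqueness and \cite{MS,LM} for stability. All of this work takes $|J|$ as data. But $J$ is the curl of the full magnetic field, and a scanner sees only the component along its axis. Acquiring $|J|$ therefore requires rotating the body inside the magnet, which is a serious obstacle for human subjects.

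For this reason Seo, Yoon, Woo and Kwon \cite{SYWK} proposed working with $b$ alone. This is the standard form of magnetic resonance electrical impedance tomography (MREIT). Its usual model consists of two experiments of type $(E_2)$, the data \eqref{BS}, and the transversality assumption \eqref{transv}, and its basic reconstruction method is the harmonic $B_z$ algorithm \cite{Oh}. Uniqueness is known when the configuration is independent of $x_3$, and the algorithm has been shown to converge under smallness assumptions on the variation of $\sigma$; see \cite{KPSW,LSSW,SW}. Uniqueness in three dimensions is stated as an open problem in \cite{SW,SWbook}, and we know of no later solution.

Theorem \ref{thm.unique} solves this problem when the boundary voltages and currents are recorded. Theorem \ref{thm.stable} solves it from magnetic data alone when $\sigma$ is known near $\partial\Omega$. Theorem \ref{thm.escape} replaces \eqref{transv}, which cannot be guaranteed in three dimensions, by a generic condition. We do not treat the electrode model with no information at all near the boundary, and our constant in \eqref{lip} comes from a compactness argument and is not explicit.

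The difficulty is that $b$ does not determine the current. Any divergence free field whose horizontal part is a horizontal gradient is invisible, and in two dimensions there are no such fields. The data give only a transport equation for $\sigma-\ts$ along $V_j$. Its source is $\nabla(u_j-\tilde u_j)$, which is neither small nor of lower order. The point is that the two equations nevertheless close in a Carleman norm with parameter $\tau$. The elliptic equation bounds $\nabla(u_j-\tilde u_j)$ by $\sigma-\ts$ with a loss of $\tau^{1/2}$, and the transport equation gives the reverse bound with a gain of $\tau$. It follows that the set where two solutions differ is invariant. The escape condition then plays the part that is played in \cite{JMN} by the fact that minimizing level surfaces reach the boundary.

The use of Carleman estimates in coefficient problems goes back to Bukhgeim and Klibanov \cite{BK}. Bal \cite{Bal} applied unique continuation to the overdetermined systems of hybrid imaging, and Kuchment and Steinhauer \cite{KS} studied their Fredholm properties. We also use Bony's invariance theorem \cite{Bony}, and a contradiction argument with limit measures of the kind familiar in control theory. The combination of Runge approximation with a dimension count in Section \ref{S:escape} is in the spirit of Alberti and Capdeboscq \cite{AC}.

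Section 2 collects the weighted estimates. Section 3 contains the propagation result, and Section 4 deduces Theorems \ref{thm.unique} and \ref{thm.stable} from it. Proposition \ref{prop.sharp} is proved in Section 5 and Theorem \ref{thm.escape} in Section 6.

\section{Preliminary results}

We write $\curl Y=\partial_1Y_2-\partial_2Y_1$. Fields given on $\Omega$ are extended by zero. Since $b[Y]$ is $\curl$ of the Newtonian potential of $Y$, the map $Y\mapsto b[Y]$ is bounded from $L^2(\Omega)$ to $H^1_{loc}(\R^3)$, and
\begin{equation}\label{poisson}
-\Delta b[Y]=\curl Y\quad\mbox{in }\mathcal D'(\R^3).
\end{equation}

\begin{lemma}\label{lem.silent}
$b[Y]=0$ in $\Omega$ if and only if $\curl Y=0$ in $\mathcal D'(\R^3)$.
\end{lemma}

{\bf Proof:} The function $b[Y]$ is harmonic outside $\bar\Omega$ and decays at infinity. If it vanishes in $\Omega$, it has zero trace on $\partial\Omega$, and so it vanishes outside $\Omega$ as well. Then \eqref{poisson} gives $\curl Y=0$. Conversely, if $\curl Y=0$, then $b[Y]$ is an entire decaying harmonic function. \hfill$\Box$

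\medskip
We use three classical results.

\medskip
\noindent{\em Unique continuation.} If $\gamma$ is positive and Lipschitz, an $H^1_{loc}$ solution of $\nabla\cdot(\gamma\nabla w)=0$ in a connected open set that vanishes in a ball vanishes identically.

\medskip
\noindent{\em Bony's theorem} (\cite{Bony}; see also \cite[Section 8.5]{H1}). Let $S$ be a relatively closed subset of an open set $O$, and let $V$ be a locally Lipschitz vector field on $O$. Suppose that $V(x_0)\cdot(x_0-y)=0$ whenever $x_0\in S$ lies on the boundary of an open ball with centre $y$ that does not meet $S$. Then an integral curve of $V$ that meets $S$ stays in $S$ as long as it stays in $O$.

\medskip
\noindent{\em H\"ormander's Carleman estimate} \cite[Chapter VIII]{H}. Let $B$ be a ball, and let $\psi$ be smooth with $\nabla\psi\ne0$ on $\bar B$. Put $\phi=e^{\lambda\psi}$, where $\lambda$ is fixed and sufficiently large, and write $\|v\|_\tau=\|e^{\tau\phi}v\|_{L^2(B)}$. Then for all large $\tau$ and all $v\in H^2$ with compact support in $B$,
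\begin{equation}\label{carleman}
\tau^{3/2}\|v\|_\tau+\tau^{1/2}\|\nabla v\|_\tau\le C\|\Delta v\|_\tau .
\end{equation}

We need a version of \eqref{carleman} with a source in divergence form. Such estimates are well known \cite{IP}, and we include a short derivation.

\begin{lemma}\label{lem.elliptic}
Let $w\in H^1$ and $F,G\in L^2$ be supported in a fixed compact set $B'\subset B$, and let $\Delta w=\nabla\cdot F+G$. Then for all large $\tau$,
\[
\tau^{1/2}\big(\|w\|_\tau+\|\nabla w\|_\tau\big)\le C\big(\tau\|F\|_\tau+\|G\|_\tau\big).
\]
\end{lemma}

{\bf Proof:} Let $L=\sup_B|\nabla\phi|$, and let $z\in H^1_0(B)$ solve
\[
-\Delta z+4L^2\tau^2z=\nabla\cdot F .
\]
Testing with $e^{2\tau\phi}z$ gives
\[
\|\nabla z\|_\tau^2+4L^2\tau^2\|z\|_\tau^2\le 2L\tau\|z\|_\tau\|\nabla z\|_\tau+\|F\|_\tau\big(\|\nabla z\|_\tau+2L\tau\|z\|_\tau\big).
\]
Hence $\|\nabla z\|_\tau+\tau\|z\|_\tau\le C\|F\|_\tau$. Choose $\eta\in C_c^\infty(B)$ equal to $1$ near $B'$, and set $v=w+\eta z$. Then
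\[
\Delta v=G+4L^2\tau^2\eta z+2\nabla\eta\cdot\nabla z+z\Delta\eta .
\]
Thus $v\in H^2$ and $\|\Delta v\|_\tau\le \|G\|_\tau+C\tau\|F\|_\tau$. The lemma follows from \eqref{carleman} and the bound for $z$. \hfill$\Box$

\begin{lemma}\label{lem.transport}
Let $V$ be a divergence free $C^1$ field with $V\cdot\nabla\phi\neq0$ on $\bar B$. If $\rho\in L^2$ has compact support in $B$ and $V\cdot\nabla\rho\in L^2$, then
\[
\tau\|\rho\|_\tau\le C\|V\cdot\nabla\rho\|_\tau .
\]
\end{lemma}

{\bf Proof:} By Friedrichs' lemma on mollifiers we may assume that $\rho$ is smooth. Then
\[
\int e^{2\tau\phi}\rho\,V\cdot\nabla\rho=-\tau\int e^{2\tau\phi}(V\cdot\nabla\phi)\rho^2,
\]
and $V\cdot\nabla\phi$ has a fixed sign and is bounded away from zero. \hfill$\Box$

\section{Propagation}

Let $u$ and $\tilde u$ be potentials for $\sigma$ and $\ts$, and put $\rho=\sigma-\ts$ and $w=u-\tilde u$. The difference of the two currents is, up to sign,
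\begin{equation}\label{diff}
Y=\sigma\nabla u-\ts\nabla\tilde u=\ts\nabla w+\rho\nabla u .
\end{equation}
It is divergence free, and by \eqref{poisson} the data control $\curl Y$. The following proposition is stated for sequences, so that it yields stability as well as uniqueness.

\begin{proposition}\label{prop.main}
Let $O\subset\R^3$ be open and $u_1,\dots,u_N\in C^2(O)$. Let $\gamma_n$ be Lipschitz functions with $M^{-1}\le\gamma_n\le M$ and $|\nabla\gamma_n|\le M$. Let $\rho_n\in L^2(O)$ and $w_{j,n}\in H^1(O)$, and suppose that the fields $Y_{j,n}=\gamma_n\nabla w_{j,n}+\rho_n\nabla u_j$ satisfy
\[
\nabla\cdot Y_{j,n}=0,\qquad h_{j,n}:=\curl Y_{j,n}\to0\ \mbox{ in }L^2_{loc}(O).
\]
Put
\[
e_n^2=\rho_n^2+\sum_{j=1}^N\big(w_{j,n}^2+|\nabla w_{j,n}|^2\big),
\]
and assume that $e_n^2\,dx$ converges weakly$^*$ to a Radon measure $\mu$ on $O$. Then any integral curve of any $V_j$ that meets $\supp\mu$ stays in $\supp\mu$ as long as it stays in $O$.
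\end{proposition}

{\bf Proof:} We drop the index $n$ until the last step. Since $\nabla\cdot(Y_j/\gamma)=Y_j\cdot\nabla(1/\gamma)$, we have
\begin{equation}\label{eq.ell}
\Delta w_j=\nabla\cdot F_j+G_j,\qquad F_j=-\frac{\rho\nabla u_j}{\gamma},\quad G_j=Y_j\cdot\nabla\frac1\gamma .
\end{equation}
Computing $\curl Y_j$ in the sense of distributions gives
\begin{equation}\label{eq.tr}
V_j\cdot\nabla\rho=h_j-(\nabla\gamma\times\nabla w_j)\cdot e_3 .
\end{equation}
Note that no second derivatives of $w_j$ occur in \eqref{eq.tr}. On compact subsets of $O$ we have $|F_j|\le C|\rho|$ and $|G_j|\le Ce$.

Let $S=\supp\mu$, and let $x_0\in S$ lie on the boundary of an open ball $B(y,r)$ that does not meet $S$. By Bony's theorem it suffices to show that $V_j(x_0)\cdot(x_0-y)=0$ for every $j$. Suppose that this fails, say for $j=1$. Define
\[
\psi(x)=r^2-|x-y|^2-|x-x_0|^2 .
\]
Then $\psi(x_0)=0$, and $\psi\le-|x-x_0|^2$ on $S$. Also $V_1\cdot\nabla\psi\ne0$ on the closure of a small ball $B\subset\subset O$ centred at $x_0$. Let $\phi=e^{\lambda\psi}$ be as in \eqref{carleman}. Fix $\chi\in C_c^\infty(B)$ equal to $1$ near $x_0$, and let $A=\supp\nabla\chi$. There are $c>0$ and a ball $B_0$ centred at $x_0$ such that
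\begin{equation}\label{gap}
\phi\le1-2c\ \mbox{ on }S\cap A,\qquad \chi=1\mbox{ and }\phi\ge1-c\ \mbox{ on }B_0 .
\end{equation}

Write $R=\|e\,1_A\|_\tau$. In what follows $C$ is independent of $n$ and $\tau$. By Lemma \ref{lem.transport} and \eqref{eq.tr} with $j=1$,
\begin{equation}\label{est1}
\tau\|\chi\rho\|_\tau\le C\big(\|\chi e\|_\tau+\|\chi h_1\|_\tau+R\big).
\end{equation}
For every $j$, equation \eqref{eq.ell} gives
\[
\Delta(\chi w_j)=\nabla\cdot(\chi F_j)+\chi G_j-\nabla\chi\cdot F_j+2\nabla\chi\cdot\nabla w_j+w_j\Delta\chi .
\]
Hence Lemma \ref{lem.elliptic} yields
\begin{equation}\label{est2}
\tau^{1/2}\big(\|\chi w_j\|_\tau+\|\chi\nabla w_j\|_\tau\big)\le C\big(\tau\|\chi\rho\|_\tau+\|\chi e\|_\tau+\tau^{1/2}R\big).
\end{equation}
Substituting \eqref{est1} into \eqref{est2}, summing over $j$ and adding \eqref{est1}, we obtain
\[
\tau^{1/2}\|\chi e\|_\tau\le C\big(\|\chi e\|_\tau+\|\chi h_1\|_\tau+\tau^{1/2}R\big).
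\]
For large $\tau$ the first term on the right is absorbed, so that
\[
\|\chi e_n\|_\tau\le C\big(\|\chi h_{1,n}\|_\tau+\|e_n1_A\|_\tau\big).
\]
Now fix $\tau$ and let $n\to\infty$. Since $A$ is compact,
\[
\int\chi^2e^{2\tau\phi}\,d\mu\le C\int_Ae^{2\tau\phi}\,d\mu .
\]
By \eqref{gap} this gives $\mu(B_0)\le Ce^{-2c\tau}\mu(A)$. Letting $\tau\to\infty$ we find that $\mu(B_0)=0$, although $x_0\in\supp\mu$. This contradiction completes the proof. \hfill$\Box$

\section{Uniqueness and stability}

{\bf Proof of Theorem \ref{thm.unique}:} Extend each $u_j$ to a function in $C^2(\R^3)$, and extend $\ts$ to a bounded Lipschitz function on $\R^3$ with a positive lower bound. Extend $\rho=\sigma-\ts$ and $w_j=u_j-\tilde u_j$ by zero. The boundary voltages agree, so $w_j\in H^1(\R^3)$.

The field $Y_j=\ts\nabla w_j+\rho\nabla u_j$ is the extension by zero of \eqref{diff}. The boundary currents agree, so $\nabla\cdot Y_j=0$ in $\R^3$. The magnetic data agree, so $\curl Y_j=0$ in $\R^3$ by Lemma \ref{lem.silent}.

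Apply Proposition \ref{prop.main} to constant sequences, with $O=\R^3$. It shows that the support of $\rho^2+\sum_j(w_j^2+|\nabla w_j|^2)$ is a compact invariant subset of $\bar\Omega$. By the escape condition this set is empty. \hfill$\Box$

\medskip
We turn to electrode experiments. Let $\calV\subset H^1(\Omega)$ consist of the functions that vanish on $E$ in case $(E_1)$, and of those that vanish on $E^-$ and are constant on $E^+$ in case $(E_2)$. In both cases the Poincar\'e inequality holds on $\calV$. The weak formulations for $\sigma$ and $\ts$ give
\begin{equation}\label{weak}
w=u-\tilde u\in\calV,\qquad\int_\Omega(\ts\nabla w+\rho\nabla u)\cdot\nabla v=0\quad\mbox{for all }v\in\calV .
\end{equation}

The next lemma explains why no voltage has to be measured. The magnetic data carry the known voltage of an electrode along horizontal curves onto the insulated part of the boundary.

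\begin{lemma}\label{lem.collar}
Let $w\in\calV$ and $Y\in L^2(\Omega;\R^3)$. Assume that $Y=\sigma\nabla w$ in $\Omega\setminus K$, that $\int_\Omega Y\cdot\nabla v=0$ for all $v\in\calV$, and that $b[Y]=0$ in $\Omega$. Then $w$ is constant in $\Omega\setminus K$.
\end{lemma}

{\bf Proof:} By Lemma \ref{lem.silent},
\begin{equation}\label{cross}
\int_\Omega\sigma\,(\nabla w\times\nabla\zeta)\cdot e_3=0
\end{equation}
for every $\zeta\in C^1(\bar\Omega)$ that vanishes near $K$. Taking $\zeta$ with compact support in $\Omega\setminus K$, we see that $(\nabla w\times\nabla\sigma)\cdot e_3=0$ a.e.\ in $\Omega\setminus K$. If we now replace $\zeta$ by $\zeta/\sigma$ in \eqref{cross} and integrate by parts, we get
\begin{equation}\label{bdry}
0=\int_\Omega(\nabla w\times\nabla\zeta)\cdot e_3=\int_{\partial\Omega}w\,(\nu\times\nabla\zeta)\cdot e_3 .
\end{equation}

Let $p$ be a point at which the edge of $E$ is not horizontal. Near $p$ there are coordinates $(s,x_3)$ on $\partial\Omega$, ranging over a rectangle, in which $E=\{s\le0\}$. For $\zeta$ supported near $p$, the last integral in \eqref{bdry} equals $\pm\iint w\,\partial_s\zeta\,ds\,dx_3$. Hence the trace of $w$ is independent of $s$. Since $w\in\calV$, this trace equals a constant $c$ for $s<0$. It therefore also equals $c$ on the patch $P=\{s>0\}\subset\partial\Omega\setminus E$.

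Test functions supported near a point of $P$ belong to $\calV$. So $w-c$ has zero trace and zero conormal derivative on $P$, and its extension by zero solves $\nabla\cdot(\sigma\nabla(w-c))=0$ across $P$, with $\sigma$ extended as a Lipschitz function. Since $\Omega\setminus K$ is connected, unique continuation gives $w=c$ there. \hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{thm.stable}:} If \eqref{lip} fails, there are $\ts_n\in\calA_M$ such that $t_n:=\|\sigma-\ts_n\|_{L^2}>0$ and $\|b_j-\tilde b_{j,n}\|_*/t_n\to0$ for each $j$. Set
\[
\rho_n=\frac{\sigma-\ts_n}{t_n},\qquad w_{j,n}=\frac{u_j-\tilde u_{j,n}}{t_n},\qquad Y_{j,n}=\ts_n\nabla w_{j,n}+\rho_n\nabla u_j .
\]
Then $\rho_n$ is supported in $K$, $\|\rho_n\|_{L^2}=1$, and $\|b[Y_{j,n}]\|_*\to0$. By \eqref{poisson}, $\curl Y_{j,n}\to0$ in $L^2(U)$.

By interior Schauder estimates $u_j\in C^2(\Omega)$, so $\nabla u_j$ is bounded on $K$. Taking $v=w_{j,n}$ in \eqref{weak} shows that $w_{j,n}$ is bounded in $H^1(\Omega)$. After passing to a subsequence, $w_{j,n}\rightharpoonup w_j$ in $H^1(\Omega)$ and $Y_{j,n}\rightharpoonup Y_j$ in $L^2(\Omega)$. The pair $(w_j,Y_j)$ satisfies the hypotheses of Lemma \ref{lem.collar}. Hence $w_j$ equals a constant $c_j$ in $\Omega\setminus K$.

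In $\Omega\setminus K$ the functions $w_{j,n}-c_j$ solve \eqref{cond}, and they tend to zero in $L^2$ by Rellich's theorem. By Caccioppoli's inequality they tend to zero in $H^1_{loc}(\Omega\setminus K)$.

We now apply Proposition \ref{prop.main} in $O=U$ to $\gamma_n=\ts_n$, $\rho_n$ and $w_{j,n}-c_j$, along a subsequence for which $e_n^2\,dx$ converges to a measure $\mu$. By the previous paragraph, $\supp\mu\subset K$. Moreover $\mu(K)\ge1$, because $\int_K\rho_n^2=1$. Thus $\supp\mu$ is a nonempty compact invariant subset of $K$, which contradicts the escape condition. \hfill$\Box$

\begin{remark}
Suppose in addition that $\ts$ ranges over a bounded subset of $C^{1,\alpha}(\bar\Omega)$. Since $\Delta b=(\nabla\sigma\times\nabla u)\cdot e_3$ in $\Omega$, the differences $b_j-\tilde b_j$ are then bounded in $C^{2,\alpha}(\bar U)$, and hence in $H^{2+s}(U)$ for $0<s<\alpha$. Interpolation turns \eqref{lip} into an estimate that needs no derivatives of the data:
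\[
\|\sigma-\ts\|_{L^2}\le C\sum_j\|b_j-\tilde b_j\|_{L^2(\Omega)}^{s/(2+s)} .
\]
\end{remark}

\begin{remark}
The measured field also contains the field of the wires and electrodes, which is harmonic in $\Omega$. If this contribution is unknown, only $\Delta b_j$ is available. Uniqueness in Theorem \ref{thm.stable} then still holds, provided that each $u_j$ is also measured on some open subset of the insulated boundary. Indeed, unique continuation gives $w_j=0$ in $\Omega\setminus K$ directly, and Proposition \ref{prop.main} uses only $\Delta b_j$.
\end{remark}

\section{Non-uniqueness and instability}

{\bf Proof of Proposition \ref{prop.sharp}:} (i) Let $\Omega$ be the unit ball, $\sigma=1$ and $u=x_3$, so that $V=0$. For a smooth radial conductivity $\ts$, the potential with boundary value $x_3$ has the form $\tilde u=g(|x|)x_3$. Its boundary current is $\Lambda(\ts)x_3$, where
\[
\Lambda(\ts)\int_{\partial\Omega}x_3^2=\min\Big\{\int_\Omega\ts|\nabla v|^2:\ v=x_3\mbox{ on }\partial\Omega\Big\}.
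\]
Let $p,q$ be nonzero radial functions in $C_c^\infty(\Omega)$ with disjoint supports and values in $[0,1/2]$. Then $\Lambda(1+p)>1>\Lambda(1-q)$. By continuity, $\Lambda(\ts)=1$ for some $\ts=1+tp-(1-t)q$ with $0<t<1$.

So $\ts\ne\sigma$, and the two potentials have the same boundary voltage and current. Both current fields are invariant under rotations about the vertical axis and have no azimuthal component. Their extensions by zero therefore have vanishing $\curl$, and $b=\tilde b=0$ by Lemma \ref{lem.silent}.

\medskip
For (ii) and (iii) we linearize. Given $\rho\in C^1_c(\operatorname{int}K)$, let $\dot w\in\calV$ solve \eqref{weak} with $\sigma$ in place of $\ts$, and put $\dot Y=\sigma\nabla\dot w+\rho\nabla u$. For small $t$ we have $\ts=\sigma-t\rho\in\calA_M$, and $(u-\tilde u)/t\to\dot w$ in $H^1$ as $t\to0$. By \eqref{eq.tr}, \eqref{poisson} and interior elliptic estimates, $(\tilde b-b)/t\to b[\dot Y]$ in the norm $\|\cdot\|_*$. Thus \eqref{lip} implies
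\begin{equation}\label{linear}
\|\rho\|_{L^2}\le C\sum_j\|b[\dot Y_j]\|_*,
\end{equation}
and likewise with $H^s(U)$ in place of $H^2(U)$.

Fix a nonzero $\chi\in C_c^1(\operatorname{int}K)$. We test \eqref{linear} with $\rho_k=\chi\cos(kx_3)$ and let $k\to\infty$. We omit the index $j$. Let
\[
w_k^0=-\frac{\chi\,\partial_3u}{k\sigma}\sin(kx_3).
\]
Then
\[
\sigma\nabla w_k^0+\rho_k\nabla u=\chi\cos(kx_3)(\nabla'u,0)+O(1/k).
\]
The divergence of the first term on the right is $\cos(kx_3)\nabla'\cdot(\chi\nabla'u)$. This tends to zero weakly in $L^2$, and hence strongly in the dual of $H^1(\Omega)$. It follows that $\dot w_k-w_k^0\to0$ in $H^1$.

Consequently $\nabla'\dot w_k\to0$ strongly and $\dot Y_k\rightharpoonup0$ weakly in $L^2$. The latter gives $b[\dot Y_k]\to0$ in $L^2(\Omega)$. The former, together with \eqref{eq.tr}, gives
\[
-\Delta b[\dot Y_k]=(V\cdot\nabla\chi)\cos(kx_3)+o(1)\quad\mbox{in }L^2(\Omega).
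\]
Therefore
\begin{equation}\label{limsup}
\limsup_{k\to\infty}\|b[\dot Y_k]\|_*\le C\|V\cdot\nabla\chi\|_{L^2},\qquad \lim_{k\to\infty}\|\rho_k\|_{L^2}=\frac{\|\chi\|_{L^2}}{\sqrt2},
\end{equation}
with $C$ independent of $\chi$.

\medskip
(iii) The functions $b[\dot Y_k]$ are bounded in $H^2(U)$ and tend to zero in $L^2(\Omega)$. So they tend to zero in $H^s(U)$ for $s<2$, while $\rho_k$ does not tend to zero in $L^2$.

\medskip
(ii) By \eqref{linear} and \eqref{limsup}, the estimate \eqref{lip} would imply
\begin{equation}\label{poincare}
\|\chi\|_{L^2}\le C\|V\cdot\nabla\chi\|_{L^2}\quad\mbox{for all }\chi\in C^1_c(\operatorname{int}K).
\end{equation}
Let $\Phi_t$ be the flow of $V$, which preserves volume. Given $T>0$, choose a nonzero $C^1$ function $\chi_0\ge0$ supported so close to a point of the invariant set that $\Phi_t(\supp\chi_0)\subset\operatorname{int}K$ for $|t|\le T$. Define
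\[
\chi=\int_{-T}^T\Big(1-\frac{|t|}T\Big)\chi_0\circ\Phi_t\,dt,\qquad I_a=\int_a^{a+T}\chi_0\circ\Phi_t\,dt\quad(-T\le a\le0).
\]
The functions $I_a$ all have the same $L^2$ norm. Moreover
\[
V\cdot\nabla\chi=\frac{I_0-I_{-T}}{T},\qquad \chi\ge\frac12 I_{-T/2}.
\]
Hence $\|V\cdot\nabla\chi\|_{L^2}\le 4T^{-1}\|\chi\|_{L^2}$, which contradicts \eqref{poincare} for large $T$. \hfill$\Box$

\section{About the escape condition}\label{S:escape}

We first identify the obstructions to escape for a pair of potentials.

\begin{lemma}\label{lem.arc}
If $u_1,u_2$ do not satisfy the escape condition on $K$, then one of the following holds.

(a) $\nabla'u_1=\nabla'u_2=0$ at some point of $K$.

(b) $K$ contains a nonconstant horizontal arc along which $u_1$ and $u_2$ are constant and $\det(\nabla'u_1,\nabla'u_2)=0$.
\end{lemma}

{\bf Proof:} We may modify $u_1,u_2$ away from $K$ so that they belong to $C_c^2(\R^3)$. The flows $\Phi^1,\Phi^2$ of $V_1,V_2$ then act by homeomorphisms on each horizontal plane. Let $S$ be a nonempty horizontal slice of a compact invariant set, and let $T$ be its boundary in the plane of the slice. Both flows preserve $S$, so they preserve the nonempty set $T$.

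If the determinant is nonzero at $x\in S$, the points $\Phi^1_s\Phi^2_t(x)$ fill a planar neighbourhood of $x$, and so $x\notin T$. Hence the determinant vanishes on $T$.

Take $x\in T$. If (a) fails we may assume that $V_1(x)\neq0$. The integral curve of $V_1$ through $x$ is then a nonconstant curve in $T$ on which $u_1$ is constant. Since $V_1\cdot\nabla u_2=\pm\det(\nabla'u_1,\nabla'u_2)=0$ on $T$, the function $u_2$ is constant on it as well. \hfill$\Box$

\medskip
The next lemma is a form of the Runge approximation property. In it we also allow $E=\partial\Omega$, in which case $(E_1)$ is the Dirichlet problem.

\begin{lemma}\label{lem.runge}
Let $x_1,\dots,x_m\in\Omega$ be distinct, and let $u_f$ denote the solution of $(E_1)$. Then the map
\[
f\mapsto\big(u_f(x_i),\nabla u_f(x_i)\big)_{i\le m}
\]
takes $C^\infty(\partial\Omega)$ onto $\R^{4m}$.
\end{lemma}

{\bf Proof:} Let $D\subset\subset\Omega$ be a union of small balls centred at the $x_i$, with disjoint closures. On a ball of radius $r$, the solution of \eqref{cond} with affine boundary values $\ell$ has the same value and gradient at the centre as $\ell$, up to an error $O(r)|\nabla\ell|$. So, for small $r$, solutions in $H^1(D)$ realize all values and gradients at the points $x_i$. The range of our map is a linear subspace of $\R^{4m}$. By interior estimates it therefore suffices to show that each solution $u_0\in H^1(D)$ is an $L^2(D)$ limit of functions $u_f$.

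Suppose that $h\in L^2(D)$ is orthogonal to all the $u_f$. Let $v\in\calV$ solve
\[
\int_\Omega\sigma\nabla v\cdot\nabla\zeta=\int_Dh\zeta\quad\mbox{for all }\zeta\in\calV .
\]
Let $f\in C^\infty(\bar\Omega)$ vanish on $D$. Taking $\zeta=u_f-f$, and using $\int\sigma\nabla u_f\cdot\nabla v=0$, we find that $\int_\Omega\sigma\nabla v\cdot\nabla f=0$. So $v$ has zero conormal derivative as well as zero trace on the interior of $E$. By unique continuation $v=0$ in $\Omega\setminus\bar D$, and hence $v\in H^1_0(D)$. Taking for $\zeta$ an extension of $u_0$, we conclude that
\[
\int_Dhu_0=\int_D\sigma\nabla v\cdot\nabla u_0=0 .
\]
The Hahn--Banach theorem finishes the proof. \hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{thm.escape}:} (i) By the Poincar\'e--Bendixson theorem, a nonempty compact invariant set on which $V\ne0$ contains a closed orbit. This orbit bounds a disc in a slice of $K$, and $u$ is constant on the boundary of the disc. So $\nabla'u$ vanishes somewhere in the disc, contrary to assumption.

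\medskip
(ii) This is immediate from Lemma \ref{lem.arc}.

\medskip
(iii) We treat both statements together, writing $K=\bar\Omega$ in the first. In either case $f\mapsto u_f|_K$ is continuous into $C^2$.

{\em Openness.} Suppose that a convergent sequence of pairs admits nonempty compact invariant sets $S_n\subset K$. A subsequence of the $S_n$ converges in the Hausdorff distance to a nonempty compact set $S\subset K$. Integral curves lying in $S_n$ converge locally uniformly, along subsequences, to integral curves of the limiting fields. So $S$ is invariant for the limiting pair.

{\em Density.} Given finitely many distinct points of $K$, there are admissible potentials with arbitrary values and gradients at these points. For $K\subset\Omega$ this is Lemma \ref{lem.runge}. For $K=\bar\Omega$, extend $\sigma$ to a positive $C^{1,\alpha}$ function on a larger ball, apply the lemma there, and restrict the solutions to $\bar\Omega$.

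Let $\mathcal X$ be the set of ordered quadruples $X=(x_1,\dots,x_4)$ of distinct points of $K$ at a common height. We regard $\mathcal X$ as a subset of $\R^9$. For a pair $\mathbf u=(u_1,u_2)$ define
\[
\mathcal J\mathbf u(X)=\big(u_j(x_i),\nabla'u_j(x_i)\big)_{i\le4,\ j\le 2}\in\R^{24}.
\]
This is a Lipschitz function of $X$. Let $Z\subset\R^{24}$ be the set defined by the conditions
\[
u_j(x_1)=\dots=u_j(x_4)\ \ (j=1,2),\qquad \det(\nabla'u_1,\nabla'u_2)(x_i)=0\ \ (i\le4).
\]
It is the product of a plane and four copies of the three dimensional cone of singular $2\times2$ matrices. So it is a finite union of manifolds of dimension at most $14$. If alternative (b) of Lemma \ref{lem.arc} holds, then $\mathcal J\mathbf u(X)\in Z$ for some $X\in\mathcal X$.

Fix $X_0\in\mathcal X$, and choose pairs of potentials $\mathbf v_1,\dots,\mathbf v_{24}$ such that the vectors $\mathcal J\mathbf v_k(X_0)$ form a basis of $\R^{24}$. The matrix $A(X)$ with columns $\mathcal J\mathbf v_k(X)$ is invertible on a compact neighbourhood $\mathcal N$ of $X_0$ in $\mathcal X$. For any pair $\mathbf u$, consider the parameters $t\in\R^{24}$ for which $\mathcal J(\mathbf u+\sum t_k\mathbf v_k)$ meets $Z$ somewhere on $\mathcal N$. They form the image of $\mathcal N\times Z$ under the locally Lipschitz map
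\[
(X,\zeta)\mapsto A(X)^{-1}\big(\zeta-\mathcal J\mathbf u(X)\big).
\]
Since $9+14<24$, this image has measure zero. Thus the pairs of voltages for which $\mathcal J\mathbf u(\mathcal N)\cap Z=\emptyset$ are dense. They also form an open set, because $\mathcal N$ is compact and $Z$ is closed. Countably many such neighbourhoods cover $\mathcal X$, so the pairs for which (b) fails contain a residual set.

The same argument applies to alternative (a). One uses a single point $x\in K$, the vector $(\nabla'u_1,\nabla'u_2)(x)\in\R^4$, the set $Z=\{0\}$, and the inequality $3<4$. By Baire's theorem, both alternatives fail for a dense set of pairs. By Lemma \ref{lem.arc}, these pairs satisfy the escape condition. \hfill$\Box$

\end{document}
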